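# The prefactor of the t^{1/4} law for surface steps and its freezing transition at unit slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium fluctuations of an isolated step are analyzed in the one-dimensional solid-on-solid model, with periphery diffusion and Metropolis rates. We prove that $G(t)\sim a\,t^{1/4}$ at every temperature and slope $s$, and express $a$ exactly through the stiffness and a variational mobility. We then show that $a$ has a kinetic transition at $|s|=1$. As $T\to0$, it is of order $e^{-5J/4k_BT}$ for flat steps, of order $e^{-J/2k_BT}$ for $0<|s|<1$, and of order one for $|s|>1$. Two empirical rules, which relate $a$ to the acceptance rate and to the step energy, therefore fail at low temperature.

## I. Introduction

The time correlation function $G(t)=\langle(h_0(t)-h_0(0))^2\rangle$ of a step position is a standard probe of mass transport on crystal surfaces. For periphery diffusion (PD), Langevin theory predicts $G(t)\simeq a\,t^{1/4}$, with a phenomenological mobility entering $a$ [1].

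Selke [2] tested this law by Monte Carlo simulations of the solid-on-solid (SOS) model, and found the exponent $1/4$ for flat, tilted and curved steps. He described the temperature dependence of $a$ by taking the mobility proportional to the acceptance rate. He also observed that $a(s)/a(0)\approx E(s)/E(0)$, where $E(s)$ is the energy of a step of slope $s$.

Green–Kubo expressions for the mobility go back to Spohn [3]. For bond-counting rates it is known in closed form [4], and Kallunki and Krug discussed its activation energy for flat steps [5]. The closest rigorous work known to us is Savu's hydrodynamic limit [6], based on Varadhan's non-gradient method [7]. It assumes continuous heights and a quadratic energy, and leaves the discrete model open.

This article has two aims. (1) We prove the $t^{1/4}$ law, with its exact prefactor, for integer heights and Metropolis rates. (2) We determine the low-temperature order of the prefactor for every slope $|s|\neq1$.

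The threshold $|s|=1$ has a known counterpart. At $T=0$ a tilted step is a dipole-conserving lattice gas, which freezes below density one [8]. The same density limits the stabilizability of the one-dimensional sandpile [9]. What we add is control of the mobility on both sides of the threshold, uniformly as $T\to0$.

Section II describes the model and the variational methods. Sections III and IV treat the two aims in turn, and a summary follows.

## II. Model and variational methods

We consider an infinite step with energy $J\sum_x|h_{x+1}-h_x|$, and put $q=e^{-J/k_BT}$. In equilibrium the gradients $\eta_x=h_{x+1}-h_x$ are independent, with law

$$\nu(n)=\nu(0)\,\alpha^{n}\ \ (n\ge0),\qquad \nu(n)=\nu(0)\,\gamma^{-n}\ \ (n\le0),\qquad \alpha\gamma=q^2 .$$

Their mean is the slope, and their variance is $k_BT$ over the stiffness:

$$s=\frac{\alpha}{1-\alpha}-\frac{\gamma}{1-\gamma},\qquad \chi=\frac{\alpha}{(1-\alpha)^2}+\frac{\gamma}{(1-\gamma)^2}.$$

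By symmetry we take $s\ge0$. We write $P$, $\langle\cdot\rangle$ and $\|\cdot\|$ for the product measure, its average and its $L^2$ norm.

We regard $\eta_x$ as a particle number, so that adding $e_x=\delta_{x+1}-\delta_x$ to $\eta$ is a *hop*. Transferring an atom from $x+1$ to $x$ adds

$$v_x=e_x-e_{x-1}=\delta_{x-1}-2\delta_x+\delta_{x+1}.$$

Each *move* $\pm v_x$ is attempted at rate one and accepted by the Metropolis rule. The rate $c_x$ of $\eta\to\eta+v_x$ thus satisfies

$$P(\eta)c_x(\eta)=\min\{P(\eta),P(\eta+v_x)\},\qquad q^4\le c_x\le1 .$$

Two finitely supported integer sequences differ by a sum of moves exactly when they have the same charge $\sum u_x$ and dipole $\sum xu_x$.

Let $T_uF(\eta)=F(\eta+u)$ and $D_x=T_{v_x}-1$. Then $\langle T_uF\rangle=\langle\rho_uF\rangle$, where $\rho_u=P(\eta-u)/P(\eta)\le e^{C\sum|u_x|}$. Let $\tau_x$ denote translation, and put $S_g=\sum_x\tau_xg$. Let $\mathcal X$ be the $L^2$ closure of the functions $D_0S_g$ with $g$ local. It makes no difference whether $g$ is bounded or square integrable. As in [3,6], the mobility is

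$$\mu=\inf_{\xi\in1+\mathcal X}\langle c_0\xi^2\rangle. \tag{1}$$

Telescoping the sum over translations gives

$$\langle T_{e_{-1}}\xi\rangle=\langle T_{-e_0}\xi\rangle=1\qquad(\xi\in1+\mathcal X). \tag{2}$$

A hop changes the energy by at most $2J$, so

$$\langle T_{e_{-1}}\xi^2\rangle\le q^{-2}\langle c_0\xi^2\rangle,\qquad\text{and hence}\qquad q^2\le\mu\le\langle c_0\rangle\le1. \tag{3}$$

The move $v_x$ changes $h_0$ by $\beta_x$, where $\beta_0=1$, $\beta_{-1}=-1$, and $\beta_x=0$ otherwise. Let $w$ be the drift of $h_0$ and $\mathcal L$ the generator. The displacement of $h_0$ is odd under time reversal, while the time integral of $w$ is even. This gives the standard identity [10]

$$G(t)=4\langle c_0\rangle t-2\int_0^t(t-u)\langle w\,e^{u\mathcal L}w\rangle\,du .$$

Detailed balance gives $\langle wf\rangle=-\sum_x\langle c_x\beta_xD_xf\rangle$, and local functions form a core for $\mathcal L$. The variational formula for the resolvent then yields

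$$\mathcal K(\lambda):=\frac{\lambda^2}{2}\int_0^\infty e^{-\lambda t}G(t)\,dt=\inf_{f\ \rm local}\Big\{\sum_x\langle c_x(\beta_x+D_xf)^2\rangle+\lambda\|f\|^2\Big\}. \tag{4}$$

The identity for $G$ shows that $G'$ decreases to $2\mathcal K(0+)\ge0$. So $G$ is increasing and concave.

## III. Isolated steps: exponent and prefactor

**Theorem 1.** *For every $T>0$ and every slope, as $t\to\infty$,*

$$\frac{G(t)}{t^{1/4}}\to a=\frac{2\,\Gamma(3/4)}{\pi}\,\chi^{3/4}\mu^{1/4},\qquad x_{\rm eff}=\frac{tG'(t)}{G(t)}\to\frac14 .$$

The proof needs no spectral gap estimate. It rests on the following lemma.

**Lemma 1.** *Let $j\in L^2$ be orthogonal to $\mathcal X$. Let $F=F_\ell$ be local functions with $\|F\|^2\le C\ell^5$ and $\sum_x\|D_xF\|^2\le C\ell$. Then, for $\varphi\in C_c^\infty(\mathbb R)$ and $\ell\to\infty$,*

$$\frac1\ell\sum_x\varphi(x/\ell)\langle\tau_xj\,D_xF\rangle-\frac{\langle j\rangle}{\chi\ell^3}\sum_x\varphi''(x/\ell)\langle F(\eta_x-s)\rangle\to0 .$$

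### A. Proof of Theorem 1

Put $\lambda=\ell^{-4}$ and $\kappa_*=\chi^{3/4}\mu^{1/4}/2\sqrt2$. By the Tauberian and monotone density theorems [11], it suffices to show that $\ell^3\mathcal K\to\kappa_*$.

*Upper bound.* Let $\psi$ be compactly supported and equal to $1_{[0,\infty)}$ plus a smooth function, whose second derivative we call $\psi''$. For $f_\psi=\sum_x\psi(x/\ell)(\eta_x-s)$, the jump of $\psi$ cancels $\beta$:

$$\beta_x+D_xf_\psi=\ell^{-2}\psi''(x/\ell)+O(\ell^{-3}).$$

Insert $f=f_\psi+\ell^{-2}\sum_x\psi''(x/\ell)\tau_xg$ into (4), with $g$ local and centered, and optimize over $g$. This gives

$$\limsup\ell^3\mathcal K\le\mu\int\psi''^2+\chi\int\psi^2 .$$

Now let $\psi$ approximate $\frac12\,{\rm sgn}(u)\,e^{-k|u|}\cos ku$, with $k^4=\chi/4\mu$. The right side tends to $\chi/4k=\kappa_*$.

*Lower bound.* Let $\xi_*$ minimize (1), and put $j=c_0\xi_*$. Then $j\perp\mathcal X$ and $\langle j\rangle=\langle j^2/c_0\rangle=\mu$. Let $f$ attain (4) up to $o(\ell^{-3})$, and fix one $\psi$. By the upper bound, $F=\ell^2(f-f_\psi)$ satisfies the hypotheses of Lemma 1.

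Apply $c_xA^2\ge2\varphi A\,\tau_xj-\varphi^2(\tau_xj)^2/c_x$ with $A=\ell^2(\beta_x+D_xf)$ and $\varphi=\varphi(x/\ell)$. Put $Z=\sum_x\varphi''(x/\ell)(\eta_x-s)$. Lemma 1 and the identity $\int(\varphi\psi''-\varphi''\psi)=\varphi'(0)$ give

$$\ell^3\mathcal K\ge2\mu\varphi'(0)-\mu\!\int\!\varphi^2+\frac1\ell\Big\langle\frac{2\mu}{\chi}fZ+f^2\Big\rangle-o(1)\ge2\mu\varphi'(0)-\mu\!\int\!\varphi^2-\frac{\mu^2}{\chi}\!\int\!\varphi''^2-o(1).$$

The supremum over $\varphi$ is

$$\mu\int\frac{dk}{2\pi}\,\frac{k^2}{1+\mu k^4/\chi}=\kappa_* .\qquad\square$$

### B. Proof of Lemma 1

It suffices to argue along subsequences. We may therefore assume that the following limits exist:

$$\Xi[\varphi]=\text{weak-}\lim\frac1\ell\sum_x\varphi(x/\ell)\,\tau_{-x}D_xF,\qquad \mathcal B(g)=\lim\frac1{\ell^3}\sum_x\varphi''(x/\ell)\langle F\tau_xg\rangle .$$

The first is taken also for step functions $\varphi$. The second is taken for the given $\varphi$ and all centered local $g$. We prove three claims:

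1. $\Xi[\varphi]\in\mathcal X+\mathbb R$.
2. $\langle T_{e_{-1}}\Xi[\varphi]\rangle=\mathcal B(\rho_{\delta_0}-1)$.
3. $\mathcal B(\eta_0-s)=\chi\,\mathcal B(\rho_{\delta_0}-1)$.

By (2), claim 2 identifies the constant in claim 1. Pairing with $j$ and using claim 3 then proves the lemma.

**Claim 1.** By linearity and continuity, we may take $\varphi$ to be the indicator of an interval. After translating $F$, the corresponding set of sites $\Lambda$ has right end $0$.

Varadhan's method [7] would localize $F$ by a conditional expectation. Here that leaves boundary terms that are too large. We therefore resample the sites $x\ge1$ and add a dilute cloud of particles that mimics their charge and dipole.

*Construction.* Fix a large integer $m$. Choose $n$ with $2^n\asymp\ell^{4/17}$, and a multiple $L\asymp\ell$ of $16^{n+1}$. For $m\le i\le n+1$ put

$$R_i=16^{-i}L,\qquad r_i=8^{-i}L,\qquad B_i=3^{-i}\sqrt L .$$

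For $x\le R_i$, let $\psi_i(x)=1$ if $i\le n$, and $\psi_{n+1}(x)=x$. Let $\psi_i$ vanish for $x\ge3R_i$. Let its second difference be constant on each half of the *zone* $[R_i,3R_i)$, and zero elsewhere. These constants are $O(R_i^{-2})$ for $i\le n$, and $O(R_{n+1}^{-1})$ for $i=n+1$. Define

$$Q_i=\sum_{x\ge1}\psi_i(x)(\eta_x-s),\qquad X_i=Q_i-Q_{i+1}\ \ (i<n),\qquad X_n=Q_n,\quad X_{n+1}=Q_{n+1}.$$

For $i\le n$, $X_i$ has typical size $R_i^{1/2}=(3/4)^iB_i$. The size of $X_{n+1}$ is $L^{3/34}$, whereas $B_{n+1}\gg L^{1/8}$. Moment bounds therefore give, for every $p$,

$$P(|X_i|>B_i/2)\le C_p2^{-pi}. \tag{5}$$

Let $\Theta=\prod_i\vartheta(X_i/B_i)$, where $0\le\vartheta\le1$ is Lipschitz, equals 1 on $[-1,1]$, and vanishes outside $[-2,2]$.

Round each $Q_i$ down after adding an independent uniform variable on $[0,1]$. Let $N_i$ be $\lceil5B_i\rceil$ plus the value of $X_i$ computed from the rounded $Q$'s. Within one move of the support of $\Theta$, we have $0\le N_i\le8B_i$.

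A *charge of range $r$* is $\delta_a+\delta_b-\delta_{a+b}$, with $a,b$ independent and uniform in $(r,2r]$. It has the same charge and dipole as $\delta_0$. The cloud $U_N$ is the sum of the following independent terms:

- $N_i$ charges of range $r_i$, for each $i\le n$;
- $N_{n+1}$ hops $e_a$, with $a$ uniform in $(r_{n+1},2r_{n+1}]$;
- one spectator $\delta_y$, where $y$ has a triangular law on $(4L,6L]$.

Terms of different types occupy disjoint intervals.

Let $\bar\rho_N$ be the average of $\rho_{U_N}$. For two independent clouds $U,U'$, a site contributes the factor 1 to $\langle\rho_U\rho_{U'}\rangle$ unless both clouds meet it. Otherwise it contributes at most $e^{C|U_x|}$. Given $U'$, a term of type $i$ meets $U'$ with probability at most $CN_i/r_i$. Hence

$$\|\bar\rho_N\|^2\le\exp\Big(C\sum_iN_i^2/r_i+C/L\Big)\le\exp\big(C(8/9)^m+C/L\big). \tag{6}$$

Let $[A]_N$ be the average of $A(\eta_{\le0},\zeta+U_N)$ over the cloud and over an independent copy $\zeta$ of $\eta_{\ge1}$. By (6) and Cauchy–Schwarz, $\|[T_uA]_N\|\le C\|A\|$ whenever $\sum|u_x|$ is bounded. Define $\mathcal AF$ as $\Theta[F]_N$, averaged over the roundings. The operator $\mathcal A$ is bounded on $L^2$.

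*Four estimates.* Write $1_i$ for a unit increment of $N_i$, and put $\kappa_i=r_i^{3/2}L^{1/2}$. Then

$$\|[F]_{N+1_i}-[T_{\delta_0}F]_N\|\le C\kappa_i\quad(i\le n), \tag{7}$$

$$\|[F]_{N+1_{n+1}}-[T_{e_0}F]_N\|\le C(r_{n+1}L)^{1/2}, \tag{8}$$

$$\|[T_{\delta_0}F-F]_N\|\le CL^2,\qquad\|[T_{e_0}F-F]_N\|\le CL. \tag{9}$$

They also hold for bounded shifts $T_uF$ in place of $F$.

To prove them, note that $\sum_{0\le z\le4r}\|D_zF\|\le C(rL)^{1/2}$. Turning $e_0$ into $e_a$ uses the moves $v_1,\dots,v_a$ once each, which gives (8).

For (7), start from $\delta_0=\delta_0+\delta_b-\delta_b$, and shift the first and last terms together $a$ times. Each shift adds $e_t-e_{b+t}$, a string of $b$ consecutive moves. Every move is used $O(r_i)$ times, and all intermediate shifts have bounded $\sum|u_x|$. This gives (7).

For the first bound in (9), turn $\delta_0$ into a charge of range $L$, at cost $CL^2$. This charge avoids the cloud, and its averaged density is within $CL^{-1/2}$ of 1 in $L^2$, as in (6). Deleting it therefore costs $CL^{-1/2}\|F\|\le CL^2$.

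For the second bound, turn $e_0$ into $e_y$, at cost $CL$. This advances the spectator by one site, which changes its averaged density by $O(L^{-3/2})$ in $L^2$. The cost is again $CL$.

*Effect of the moves.* For $x\le-1$ we have $D_x\mathcal AF=\mathcal AD_xF$. For $x\ge0$, first ignore the variation of $\Theta$.

- The move $v_0$ adds $\delta_{-1}-2\delta_0$ to $\eta_{\le0}$ and $1_n+1_{n+1}$ to $N$. By (7), (8) and $\delta_0+e_0=\delta_1$, its effect is $[D_0F]_N+O(\kappa_n)$. This is $o(L)$, because $\kappa_n\asymp L^{16/17}$.
- The move $v_1$ adds $\delta_0$ to $\eta_{\le0}$ and $-1_n$ to $N$. Its effect is $O(\kappa_n)$ by (7).
- A move in zone $i$, with $m<i\le n$, changes $N$ by $\pm(1_i-1_{i-1})$ with probability $O(R_i^{-2})$. By (7), the zone contributes at most $C\kappa_{i-1}/R_i\le CL\,(16/8^{3/2})^i$ in total. This is summable in $i$.
- Zones $m$ and $n+1$ contribute $O(16^mL)$ and $O(L)$, by (7)–(9).
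- All other moves have no effect.

The variation of $\Theta$ is controlled by (5) and $\|[F]_N\|\le CL^{5/2}$. It contributes $CL(48\cdot2^{-p})^i$ in zone $i\le n$. In zone $n+1$ and at $x=0,1$ it contributes $o(L)$, for large $p$. Altogether,

$$\sum_{x\ge0}\|D_x\mathcal AF\|\le C_mL, \tag{10}$$

and the terms $x=0,1$ are $o(L)$. Moreover, $D_x\mathcal AF$ is the same function for all $x$ in a given half-zone, because these moves change the $Q_i$ by the same amounts.

*Conclusion.* Let $\mathcal A'$ be the mirror image of $\mathcal A$ at the left end of $\Lambda$. It commutes with $\mathcal A$ and with the moves just considered. The function $\Phi=\mathcal A'\mathcal AF$ is local, so

$$\ell^{-1}\sum_x\tau_{-x}D_x\Phi=\ell^{-1}D_0S_\Phi\in\mathcal X .$$

By (10), the terms with $x$ outside the interior of $\Lambda$ form a bounded sequence in $L^2$. Test them against a centered local function $g$. On a half-zone $I$, with common value $Y=D_x\Phi$, we have

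$$\Big|\sum_{x\in I}\langle Y\tau_xg\rangle\Big|\le C_g|I|^{1/2}\|Y\| .$$

Since $|I|\ge R_{n+1}\to\infty$, these terms have only constant weak limit points.

For interior $x$, with $\tau_xg$ supported in $\Lambda$, we have $\langle\tau_xg\,D_x\Phi\rangle=\langle\varrho\,\tau_xg\,D_xF\rangle$. Here $\varrho$ is the average of $\Theta\bar\rho_N$ times its mirror image, and it depends only on sites outside $\Lambda$. By (5) and (6), $\|\varrho-1\|\le\varepsilon_m+o(1)$, where $\varepsilon_m\to0$ as $m\to\infty$. Since $\varrho$ and $\tau_xg$ are independent, replacing $\varrho$ by 1 costs at most $\|\varrho-1\|\,\|g\|\,\|D_xF\|$.

Hence $\Xi[\varphi]$ lies within $C\varepsilon_m$ of the closed space $\mathcal X+\mathbb R$. Letting $m\to\infty$ proves claim 1.

**Claim 2.** For $a\le b$, carrying a hop from $a$ to $b$ gives

$$T_{\delta_{a-1}+\delta_{b+1}}F-T_{\delta_a+\delta_b}F=\sum_{z=a}^bT_{\delta_{a-1}+\delta_b+e_{z-1}}D_zF .$$

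Put $\varphi_a=\varphi(a/\ell)$ and $p(a)=\varphi_a-\varphi_{a-1}$. Let $p'$ be a probability weight, smooth on the scale $\ell$ and supported well to the right of $p$. Multiply the identity by $p(a)p'(b)$, sum, and take the average.

On the right, $\sum_{a\le z\le b}p(a)p'(b)=\varphi_z$. The sums over $a$ and $b$ remove the two particles, up to density errors of norm $O(\ell^{-1/2})$. The result is

$$\sum_z\varphi_z\langle T_{e_{z-1}}D_zF\rangle+O(\ell^{1/2}).$$

On the left, put $W_x=\rho_{\delta_x}-1$, $V=\sum p(a)W_a$ and $V_1=\sum p'(b)W_b$. Let $V'$ and $V_1'$ be their changes under $a\to a-1$ and $b\to b+1$. Since $\sum p=0$, the left side is

$$\langle F(V'+V'V_1+VV_1'+V'V_1')\rangle .$$

Unprimed sums have norm $O(\ell^{-1/2})$, primed sums have norm $O(\ell^{-3/2})$, and the factors in each product are independent. So the left side is $\langle FV'\rangle+O(\ell^{1/2})$, with $V'=\sum_a(\Delta\varphi)_aW_a$. Dividing by $\ell$ proves claim 2.

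**Claim 3.** Put $\theta(u)=\mathcal B(\rho_u-1)$. It is translation invariant. It is also unchanged by adding a move to $u$, because $\sum_{|x|\le C\ell}\|D_xF\|=O(\ell)$.

For large $y$,

$$\theta(u+\tau_yu')-\theta(u)-\theta(u')=\mathcal B\big((\rho_u-1)\,\tau_y(\rho_{u'}-1)\big).$$

The average of the right side over $y\in[k,2k]$ is $O(k^{-1/2})$. Indeed, the translates of these products are orthogonal unless both factors overlap.

A sequence of charge one differs from some $\delta_z$ by moves. Hence $\theta(u)+\theta(u')=\theta(\delta_0)$ whenever the two charges add up to one. It follows that $\theta$ depends only on the charge, and the displayed relation then makes it additive. Thus

$$\mathcal B(g)=\theta(\delta_0)\,\langle g\,\eta_0\rangle\qquad\text{for } g=\rho_{k\delta_0}-1,\ k\in\mathbb Z .$$

The functions $\rho_{k\delta_0}$ span a dense subspace of $L^2(\nu)$, because $(1+\alpha\gamma)\nu(k)-\alpha\nu(k-1)-\gamma\nu(k+1)$ is nonzero exactly at $k=0$. By continuity, the identity extends to $g=\eta_0-s$. $\square$

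## IV. Flat and tilted steps at low temperature

**Theorem 2.** *Fix the slope and let $T\to0$.*

*(a) If $s=0$, then $\mu=2q^2(1+O(q))$ and $a=\frac{4\Gamma(3/4)}{\pi}\,q^{5/4}(1+O(q))$.*

*(b) If $0<|s|<1$, then $\mu\asymp q^2$ and $a\asymp q^{1/2}$.*

*(c) If $|s|>1$, then $\mu\asymp1$ and $a\asymp1$.*

For $s=0$ we have $\chi=2q/(1-q)^2$. For $s>0$ we have $\alpha\to s/(1+s)$, $\gamma=q^2/\alpha$ and $\chi\to s(1+s)$. By Theorem 1, it remains to estimate $\mu$.

### A. Flat steps

The weight $Pc_0$ is $q^2(1+O(q))$ for four values of $(\eta_{-1},\eta_0,\eta_1)$:

$$(-1,1,0),\quad(0,1,-1),\quad(0,2,0),\quad(-1,0,-1).$$

All other values together have weight $O(q^3)$. Taking $g=1_{\eta_0=2}-1_{\eta_0=-2}$ makes $1+D_0S_g$ equal to 1 on the first two and 0 on the last two. So $\mu\le2q^2+O(q^3)$.

Conversely, put $j=(\rho_{e_{-1}}+\rho_{-e_0})/2$. By (2), $\mu\ge1/\langle j^2/c_0\rangle$. The measure $jP$ gives mass $\frac12+O(q)$ to each of the first two values, and $O(q)$ to the rest. Since $j/c_0\le q^{-2}$, we get $\langle j^2/c_0\rangle=(1+O(q))/2q^2$. This proves (a).

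### B. Slopes below one

Let $Y$ be an integer function with $\Delta Y=\eta-1$. The move $v_x$ raises $Y_x$ by one. On a finite interval, let $\hat Y$ be the least integer-valued concave majorant of $Y$.

A *toppling* is a move $v_x$ at an interior site with $\eta_x\ge2$. At such a site $Y_x<(Y_{x-1}+Y_{x+1})/2$, so a toppling keeps $Y$ below every integer concave majorant. Topplings therefore leave $\hat Y$ unchanged, and repeated toppling ends at $\hat Y$. This is the least action principle for sandpiles [9].

On an interval of $N$ sites, take $g=N^{-1}\sum_x(\hat Y_x-Y_x)$, which is a local function of $\eta$. Put $\eta'=\eta+v_0$ and $Y'=Y+\delta_0$. Since $0\le\hat Y'-\hat Y\le1$,

$$1+D_0S_g=\frac1N\sum_{\text{intervals}\,\ni\,0}|M|,\qquad M=\{x:\hat Y'_x>\hat Y_x\}.$$

If $\eta_0\ge2$, then $M$ is empty except for the two intervals that end at $0$.

Any component of $M$ contains $0$. Otherwise, replacing $\hat Y'$ by $\hat Y$ on that component would give a smaller concave majorant of $Y'$. On $M\setminus\{0\}$ we have $\hat Y'>Y'$.

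Let $I$ be a maximal interval on which $\hat Y'>Y'$. Then $\sum_I\Delta\hat Y'\ge-1$, since otherwise $\hat Y'$ could be lowered by one between two units of concavity. Also $\sum_I\Delta(\hat Y'-Y')\le0$. Hence $\sum_I(\eta'_x-1)\ge-1$.

It follows that $|M|\le1+2\mathcal R(\eta')$. Here $\mathcal R$ is the greatest length of an interval that contains $1$ or $-1$ and satisfies this last inequality. For $s<1$, Chernoff's bound gives $\mathcal R$ an exponential tail, uniformly for small $q$.

Now $\eta_0\le1$ means $\eta_0'<0$, and $P(\eta)c_0\le P(\eta')$. Letting $N\to\infty$ in (1) gives

$$\mu\le\langle(1+2\mathcal R)^2\,1_{\eta_0<0}\rangle\le\gamma\,\langle(1+2\mathcal R)^2\rangle\le C(s)\,q^2 .$$

The second inequality uses that $\mathcal R$ is increasing in $\eta$. Together with (3), this proves (b).

### C. Slopes above one

We use a path argument, as is customary for kinetically constrained gases [12]. The difficulty is that the paths must cross dilute regions at a cost below their inverse probability.

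Let $g$ be bounded and local, and put $\xi_x=1+D_xS_g$ and $\mathcal E=\langle c_0\xi_0^2\rangle$. The signed sum of the $\xi_x$ along a path of moves depends only on its end points $\omega,\omega'$. Call it $\mathcal I(\omega,\omega')$.

Say that a site is *occupied* if $\eta_x\ge1$, and let $y$ be the first occupied site to the right of $0$. Then

$$\big\langle1_{\eta_0\ge1}\,\mathcal I(\eta+e_0,\eta+e_y)\big\rangle=1. \tag{11}$$

Indeed, the terms containing $g$ cancel by stationarity of the induced shift, and $\langle1_{\eta_0\ge1}\,y\rangle=1$. We shall bound the left side of (11) by $C(s)\sqrt{\mathcal E}$, uniformly for small $q$. This proves (c).

*Local rearrangements.* Divide the line into blocks of $\ell$ sites, with block 0 starting at site 0. Put $\delta=(s-1)/2$. A block is *good* if $\eta^+=\max(\eta,0)$ has at least $(1+\delta)\ell$ particles in it, and *bad* otherwise.

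**Lemma 2.** *There is $R=R(s)\ge6$ with the following property. Let $\eta\ge0$ on $R$ consecutive blocks, at most three of which are bad. Then $Y$ lies on or below its chord on this interval, even after at most $\ell$ particles are removed.*

*Proof.* The depth below the chord at $x$ is $\sum_z\mathcal G(x,z)(\eta_z-1)$, where $\mathcal G$ is the Dirichlet Green function. As a function of $z$, $\mathcal G$ is a tent of some height $t$, with sum $t(R\ell-1)/2$ and total variation $2t$. Bound $\mathcal G$ by its minimum on each good block, and discard the bad blocks. The depth is then at least

$$t\,[\delta(R\ell-1)/2-5(1+\delta)\ell],$$

which exceeds $t\ell$ for large $R$. Removing a particle costs at most $t$. $\square$

If $Y$ lies below its chord, then $\hat Y$ depends only on the end values of $Y$. So two such configurations that differ by interior moves topple to the same state. They are therefore joined by a path of nonnegative configurations. Its length is polynomial in $\ell$ and in the number of particles.

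*Choice of scale.* Fix a large integer $k$. Below, "poly" denotes a polynomial depending only on $k$ and $s$. The window $W_\ell$ consists of the blocks with index $|i|\le\ell^{3k+6}$. Let $\Omega_\ell$ be the event that at most $k$ of them are bad, and that none holds more than $C_0k\ell$ particles of $\eta^+$. Chernoff's bound gives

$$P(\Omega_\ell^c)\le{\rm poly}(\ell)\,e^{-ck\ell}, \tag{12}$$

where $c$ and $C_0$ depend only on $s$. Let $\ell(\eta)$ be the least $\ell\ge\ell_0(k,s)$ for which $\Omega_\ell$ holds, with $\ell_0$ large. At that scale, $y+1$ lies in a block of index at most $k+2$.

*The path.* Suppose that $\ell(\eta)=\ell$, $\eta_0\ge1$, and $\eta\ge0$ on $W_\ell$. By the pigeonhole principle, there is $r\in\{\ell^3,\ell^6,\dots,\ell^{3k+3}\}$ such that all blocks with index in $[-\ell^3r,-r)$ are good.

We first connect $\eta+e_0$ to $\eta+e_y$ by hops, in three stages.

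1. Take the bad blocks with index in $[-r,k+2]$, from left to right. Carry the $i$-th of them to index $-r-R(k+2-i)$ by exchanges of adjacent blocks. Perform each exchange by hops inside the two blocks concerned, which we call the *work zone*. Let $\Pi$ be the resulting permutation.
2. Pass from $\Pi(\eta+e_0)$ to $\Pi\eta$, and then to $\Pi(\eta+e_y)$. Each passage moves a single particle.
3. Run stage 1 for $\eta+e_y$ backwards.

This takes $O(k^2r\ell^2)$ hops. Pair each hop with the opposite hop of one marked particle, which starts in the middle of the good stretch. The stretch has about $\ell^4r$ sites, so the marked particle stays inside it, to the left of all permuted blocks. It ends where it started, because the initial and final dipoles agree.

Each pair of hops has the form $\omega+e_w\leftrightarrow\omega+e_z$, where $\omega\ge0$ and $w<z$ are occupied sites of $\omega$. Interpolate by the configurations $\omega+e_x$, with $x$ running through the occupied sites between $w$ and $z$.

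Consider the region from the good stretch up to the work zone, or up to block $k+2$ in stage 2. There, any $R$ consecutive blocks contain at most one relocated bad block and the two blocks of the work zone. The remaining blocks are good, up to a bounded number of missing particles. Successive occupied sites are thus at most five blocks apart, and Lemma 2 applies. So each interpolation step is realized by topplings and their inverses within $R$ blocks.

We obtain a path of moves in $W_\ell$, of length ${\rm poly}(\ell)$. All its configurations are nonnegative on $W_\ell$ and have the same charge there. They therefore have the same weight as $\eta$, and every move has rate one.

Outside at most $R+2$ blocks, each configuration on the path is a block permutation of $\eta$, up to a bounded number of displaced particles. The permutation and all the positions involved have only ${\rm poly}(\ell)$ possible values. Each block has at most $[e(C_0k+1)]^\ell$ possible original contents. Hence a given transition is used by at most

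$$H_\ell={\rm poly}(\ell)\,[e(C_0k+1)]^{(R+2)\ell}$$

configurations $\eta$. Applying Cauchy–Schwarz along the path and in $\eta$, this case contributes to (11) at most

$${\rm poly}(\ell)\,P(\ell(\eta)=\ell)^{1/2}\,H_\ell^{1/2}\sqrt{\mathcal E}.$$

*Thermal defects.* Suppose instead that $\ell(\eta)=\ell$ and $W_\ell$ contains a negative entry. Given $\eta^+$, this has probability at most $\gamma|W_\ell|$. We use the direct path $\eta+e_0,\eta+e_1,\dots,\eta+e_y$. By (3), this case contributes at most

$${\rm poly}(\ell)\,P(\ell(\eta)=\ell)^{1/2}\,\gamma^{1/2}q^{-1}\sqrt{\mathcal E},$$

and $\gamma^{1/2}q^{-1}=\alpha^{-1/2}$ is bounded.

Finally, apply (12) at scale $\ell-1$ and sum over $\ell$:

$$1\le\sqrt{\mathcal E}\,\sum_{\ell\ge\ell_0}{\rm poly}(\ell)\,e^{-ck\ell/2}\,[e(C_0k+1)]^{(R+2)\ell/2}.$$

The constants $c$, $C_0$ and $R$ do not depend on $k$. The series therefore converges once $ck>(R+2)\log[e(C_0k+1)]$. $\square$

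### D. Comparison with the empirical rules

The acceptance rate is $\langle c_0\rangle$. For a flat step at low temperature it is asymptotic to $4q^2$, twice the mobility. For $s>0$ it tends to $s^2/(1+s)^2$, which is smooth at $s=1$. For $0<s<1$ it thus overestimates the mobility by a factor of order $e^{2J/k_BT}$.

The energy per site behaves as $E(0)\simeq2Jq$, and $E(s)\to Js$ for $s>0$. The energy rule would make $a(s)/a(0)$ of order $q^{-1}$. The true order is $q^{-3/4}$ for $0<s<1$ and $q^{-5/4}$ for $s>1$.

The success of the energy rule in [2], at $k_BT=3J$, is consistent with Theorem 1. As $T\to\infty$, (3) gives $\mu\to1$. Writing $\alpha=q^{1-z}$ with $z$ fixed, one finds

$$\frac{a(s)}{a(0)}\to\frac{(1+z^2)^{3/4}}{(1-z^2)^{3/2}}=1+\tfrac94z^2+\dots,\qquad\frac{E(s)}{E(0)}\to\frac{1+z^2}{1-z^2}=1+2z^2+\dots$$

The two ratios are close at moderate slopes.

## V. Summary

For an infinite isolated SOS step with Metropolis periphery diffusion, we proved that $G(t)\sim a\,t^{1/4}$ at all temperatures and slopes. The prefactor is $a=(2\Gamma(3/4)/\pi)\,\chi^{3/4}\mu^{1/4}$, with $\mu$ given by (1).

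The activation energy of $a$ is $5J/4$ for flat steps, $J/2$ for $0<|s|<1$, and zero for $|s|>1$. Its jump at unit slope is kinetic, since neither the stiffness nor the energy is singular there.

The low-temperature behavior at $|s|=1$ itself remains open. Curved and confined steps, finite-size corrections and evaporation–condensation were not treated.

## References

[1] N. C. Bartelt, J. L. Goldberg, T. L. Einstein and E. D. Williams, Surf. Sci. **273**, 252 (1992); H.-C. Jeong and E. D. Williams, Surf. Sci. Rep. **34**, 171 (1999).

[2] W. Selke, *Fluctuations of isolated and confined surface steps of monoatomic height*, arXiv:1404.6630.

[3] H. Spohn, J. Stat. Phys. **71**, 1081 (1993).

[4] J. Krug, H. T. Dobbs and S. Majaniemi, Z. Phys. B **97**, 281 (1995).

[5] J. Kallunki and J. Krug, arXiv:cond-mat/0208512.

[6] A. Savu, *Hydrodynamic scaling limit of continuum solid-on-solid model*, J. Appl. Math. (2006), arXiv:math/0506001.

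[7] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Chap. 7 and Appendix 3.

[8] A. Morningstar, V. Khemani and D. A. Huse, Phys. Rev. B **101**, 214205 (2020); C. Pozderac, S. Speck, X. Feng, D. A. Huse and B. Skinner, Phys. Rev. B **107**, 045137 (2023).

[9] A. Fey, R. Meester and F. Redig, Ann. Probab. **37**, 654 (2009); A. Fey, L. Levine and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[10] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.

[12] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004).
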